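\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\om}{\omega}

\numberwithin{equation}{section}

\begin{document}
\title{On a Theorem by Albers-Frauenfelder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{AF12} Albers and Frauenfelder use equivariant Rabinowitz Floer homology and spectral invariants to show that an odd symplectic isotopy of $\R^{2n}$ has infinitely many leaf-wise intersection points on any centrally symmetric star-shaped hypersurface, unless it has one on a closed leaf. We give a short elementary proof. Its only topological ingredient is the Borsuk-Ulam theorem, applied to spaces of trigonometric polynomials.
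\end{abstract}
\maketitle

\section{Introduction}

Equip $\R^{2n}=\C^n$ with the real inner product $\langle\cdot,\cdot\rangle$ and the symplectic form $\om=\langle i\,\cdot,\cdot\rangle$. On a smooth hypersurface $S\subset\R^{2n}$ the kernel of $\om|_S$ is a line field, and we write $L_S(x)$ for its leaf through $x$. Following Moser \cite{Mos78}, one calls $x\in S$ a \emph{leaf-wise intersection point} of a symplectomorphism $\psi$ if $\psi(x)\in L_S(x)$. We say that $S$ is \emph{centrally symmetric} if $-S=S$, and \emph{star-shaped} if each ray from the origin meets $S$ exactly once, and does so transversally. A map $\psi$ is \emph{odd} if $\psi(-x)=-\psi(x)$.

Ekeland and Hofer \cite{EH89}, working with hypersurfaces of restricted contact type, discovered that central symmetry can force a leaf-wise intersection point to exist however large the perturbation is. For star-shaped hypersurfaces Albers and Frauenfelder obtained the following multiplicity result.

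\begin{Thm}[\cite{AF12}, Theorem 1.2]\label{thm:AF}
Let $S\subset\R^{2n}$ be a compact, connected, centrally symmetric, star-shaped hypersurface, and let $(\psi_t)_{t\in[0,1]}$ be an isotopy of odd symplectomorphisms of $\R^{2n}$ with $\psi_0=\mathrm{id}$. Then $\psi_1$ has infinitely many leaf-wise intersection points on $S$, or it has one whose leaf is closed.
\end{Thm}

Their proof rests on the construction of Rabinowitz Floer homology and its vanishing theorem \cite{CF09}, on an equivariant Morse-Bott computation, and on the spectral invariants of \cite{AF10b}. B\"ahni \cite{Bah21} has carried this approach over to other finite rotation groups. We are not aware of an earlier proof that avoids Floer theory.

The proof in this note uses the Borsuk-Ulam and Arzel\`a-Ascoli theorems, Fourier series, and existence and uniqueness for ordinary differential equations. Define $F:\R^{2n}\to\R$ by
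\begin{equation}\label{eqn:F}
F(rx)=r^2\qquad\text{for } x\in S,\ r\geq0,
\end{equation}
and let $\varphi^s$ be the flow of $\dot x=i\nabla F(x)$. Its orbits on $S=F^{-1}(1)$ are the leaves. As in \cite{AF12}, Theorem \ref{thm:AF} comes from finding intersections with large time shift.

\begin{Thm}\label{thm:shift}
Under the hypotheses of Theorem \ref{thm:AF} there are pairs $(x,\eta)\in S\times\R$ with $\eta$ arbitrarily large and $\varphi^\eta(\psi_1(x))=x$.
\end{Thm}

\begin{Rmk}
No condition is imposed on $\psi_t$ at infinity. We take the isotopy to be smooth in $t$, which is no restriction: the odd symplectomorphisms $x\mapsto\psi_1(tx)/t$ join $\psi_1$ smoothly to $d\psi_1(0)$, and the linear symplectic group is connected.
\end{Rmk}

\subsubsection*{Origin of the ideas}
The scheme is the one by which Rabinowitz \cite{Rab78} found closed characteristics. One restricts the action to a constraint in a space of trigonometric polynomials, bounds the Lagrange multiplier by differentiating radially, and lets the degree tend to infinity. The use of central symmetry for leaf-wise intersections is due to Ekeland and Hofer. We know \cite{EH89} only through later accounts, and its proof may share steps with ours. Running the two Hamiltonians on disjoint time intervals is taken from \cite{AF10a}, and Lemma \ref{lem:minimax} is a classical piece of Lusternik-Schnirelmann theory \cite{LS34}.

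What we add is the choice of constraint in \eqref{eqn:data}. During the perturbation it contains a term that grows quadratically far from $S$, in the spirit of the quadratic extensions of Hamiltonians in \cite{HZ94}. This traps the constraint set between two $L^2$-spheres, so that the minimax bounds can be read off from the eigenvalues of $-i\frac{d}{dt}$. On actual solutions the extra term vanishes.

\section{Equivariant minimax in finite dimensions}

\begin{Thm}[Borsuk-Ulam, \cite{Bor33}]\label{thm:BU}
A continuous odd map from the unit sphere of $\R^d$ to $\R^m$ has a zero if $m<d$.
\end{Thm}

\begin{Lemma}\label{lem:minimax}
Let $f,g$ be even functions with Lipschitz gradients on a finite-dimensional Euclidean space $E$. Suppose that $M=g^{-1}(1)$ is a compact subset of $E\setminus\{0\}$ which meets each ray from the origin exactly once, and that $\nabla g\neq0$ on $M$. Let $V,W\subset E$ be subspaces and $\alpha,\beta$ numbers with
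\[
\dim V+\dim W>\dim E,\qquad f\leq\beta\ \text{ on }M\cap V,\qquad f\geq\alpha\ \text{ on }M\cap W.
\]
Then there are $v\in M$ and $\eta\in\R$ with $\nabla f(v)=\eta\nabla g(v)$ and $\alpha\leq f(v)\leq\beta$.
\end{Lemma}

\begin{proof}
Let $Y$ be the component of $\nabla f$ orthogonal to $\nabla g$. Near $M$ this is an odd, locally Lipschitz vector field. The flow $\theta_s$ of $-Y$ preserves $g$, so it exists on $M$ for all time. It is odd, and $\frac{d}{ds}f(\theta_su)=-|Y(\theta_su)|^2$.

Fix $T>0$. Radial projection identifies $M\cap V$ with the unit sphere of $V$, and $\dim W^\perp<\dim V$. Applying Theorem \ref{thm:BU} to $\theta_T$ followed by the orthogonal projection onto $W^\perp$, we find $u\in M\cap V$ with $\theta_Tu\in W$. The flow line from $u$ to $\theta_Tu$ therefore stays in the compact set $K=M\cap f^{-1}([\alpha,\beta])$, and it contains a point where $|Y|^2\leq(\beta-\alpha)/T$. Since $T$ is arbitrary, $Y$ has a zero in $K$.
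\end{proof}

\section{Proof of Theorems \ref{thm:AF} and \ref{thm:shift}}

\subsubsection*{Step 1: The action and the constraint}
The vector field generating $\psi_t$ is symplectic and odd, so it equals $i\nabla\widetilde H_t$ for a smooth family of even functions $\widetilde H_t$. Choose $R$ such that
\begin{equation}\label{eqn:R}
|\psi_t(x)|<R\qquad\text{whenever } F(x)\leq1,\ t\in[0,1].
\end{equation}
Let $\chi$ be a smooth, even, compactly supported function which equals $1$ on the ball of radius $R$. For $t\in\R/2\Z$ put
\begin{equation}\label{eqn:data}
\begin{aligned}
H_t&=\chi\widetilde H_t,\quad & F_t(x)&=\max(|x|-R,0)^2 &&\text{if } 0\leq t\leq1,\\
H_t&=0, & F_t(x)&=F(x) &&\text{if } 1<t<2.
\end{aligned}
\end{equation}
These functions are even in $x$, and their gradients are Lipschitz in $x$, uniformly in $t$. (For $F$, note that its Hessian on $\R^{2n}\setminus\{0\}$ is homogeneous of degree zero, hence bounded.) For a suitable constant $a\geq1$, both formulas for $F_t$ satisfy
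\begin{equation}\label{eqn:pointwise}
2F_t(x)\leq\langle\nabla F_t(x),x\rangle,\qquad |\nabla F_t(x)|\leq a|x|,\qquad |x|^2\leq a\big(F_t(x)+1\big).
\end{equation}

For smooth loops $v:\R/2\Z\to\C^n$ let $\|v\|$ be the $L^2$-norm, and set
\[
Q(v)=\frac12\int_0^2\langle-i\dot v,v\rangle\,dt,\qquad
\A(v)=Q(v)-\int_0^2H_t(v)\,dt,\qquad
\F(v)=\int_0^2F_t(v)\,dt.
\]
Integrating \eqref{eqn:pointwise} gives
\begin{equation}\label{eqn:shell}
2\leq d\F(v)v\leq a\|v\|^2\leq3a^2\qquad\text{whenever }\F(v)=1.
\end{equation}
Since $H_t(x)$ and $\langle\nabla H_t(x),x\rangle$ are bounded and $Q$ is quadratic, there is a constant $b$ with
\begin{equation}\label{eqn:b}
|\A(v)-Q(v)|\leq b,\qquad |d\A(v)v-2\A(v)|\leq b\qquad\text{for all }v.
\end{equation}

\subsubsection*{Step 2: Approximate solutions}
Fix any positive integer $j$ with $\pi j/a\geq3b$. For $N\geq j$ let $E_N$ be the real vector space of loops
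\[
v(t)=\sum_{|k|\leq N}c_ke^{i\pi kt},\qquad c_k\in\C^n,
\]
with the $L^2$ inner product. We apply Lemma \ref{lem:minimax} to the restrictions $f,g$ of $\A,\F$ to $E_N$, which are even and have Lipschitz gradients. By \eqref{eqn:shell} the set $M=g^{-1}(1)$ is compact and $\nabla g\neq0$ on it. Along any ray $g$ starts at $0$, tends to infinity by \eqref{eqn:pointwise}, and has positive derivative wherever it equals $1$ by \eqref{eqn:shell}. So the ray meets $M$ exactly once.

Let $V\subset E_N$ consist of the loops with only frequencies $k\leq j$, and $W\subset E_N$ of those with only frequencies $k\geq j$. Then $\dim V+\dim W=\dim E_N+2n$. The operator $-i\frac{d}{dt}$ multiplies $c_k$ by $\pi k$, so $Q(v)\leq\frac{\pi j}2\|v\|^2$ on $V$ and $Q(v)\geq\frac{\pi j}2\|v\|^2$ on $W$. On $M$ we have $2/a\leq\|v\|^2\leq3a$. Hence the lemma and \eqref{eqn:b} provide $v_N\in M$ and $\eta_N\in\R$ with
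\begin{equation}\label{eqn:crit}
\nabla f(v_N)=\eta_N\nabla g(v_N),\qquad \frac{\pi j}{a}-b\leq\A(v_N)\leq\frac{3\pi aj}{2}+b.
\end{equation}
By \eqref{eqn:b} and the choice of $j$, the number $\eta_N\,d\F(v_N)v_N=d\A(v_N)v_N$ lies between $\pi j/a$ and $4\pi aj$. Now \eqref{eqn:shell} gives bounds that do not depend on $N$:
\begin{equation}\label{eqn:eta}
\frac{\pi j}{3a^3}\leq\eta_N\leq2\pi aj.
\end{equation}

\subsubsection*{Step 3: The limit $N\to\infty$}
Let $P_N$ be the $L^2$-orthogonal projection onto $E_N$. As $-i\frac{d}{dt}$ is symmetric and preserves $E_N$, the equation in \eqref{eqn:crit} reads
\[
\dot v_N=iP_Nw_N,\qquad\text{where } w_N=\nabla H_t(v_N)+\eta_N\nabla F_t(v_N).
\]
By \eqref{eqn:pointwise}, \eqref{eqn:shell} and \eqref{eqn:eta}, both $\|v_N\|$ and $\|\dot v_N\|\leq\|w_N\|$ are bounded. The loops $v_N$ are thus uniformly bounded and equicontinuous. Along a subsequence $v_N$ converges uniformly to a continuous loop $v$, and $\eta_N\to\eta\geq\pi j/(3a^3)$. Then $w_N$ converges uniformly to $w=\nabla H_t(v)+\eta\nabla F_t(v)$, and
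\[
\|P_Nw_N-w\|\leq\|w_N-w\|+\|P_Nw-w\|\longrightarrow0.
\]
Therefore $v(t)=v(0)+i\int_0^tw$. So $v$ is $C^1$ on $[0,1]$ and on $[1,2]$, and it satisfies
\begin{equation}\label{eqn:ode}
\dot v=i\nabla H_t(v)+\eta\,i\nabla F_t(v)\quad(t\notin\Z),\qquad \int_0^2F_t(v)\,dt=1.
\end{equation}

\subsubsection*{Step 4: The extra term vanishes}
Put $x=v(0)=v(2)$. On $[1,2]$ the equation is $\dot v=\eta\,i\nabla F(v)$. Hence $x=\varphi^\eta(v(1))$, and $F(v(t))=F(x)$ on this interval. The constraint in \eqref{eqn:ode} becomes
\begin{equation}\label{eqn:constraint}
F(x)+\int_0^1\max(|v|-R,0)^2\,dt=1.
\end{equation}
In particular $F(x)\leq1$. By \eqref{eqn:R} the path $\psi_t(x)$, $t\in[0,1]$, stays in the open ball of radius $R$, where $H_t=\widetilde H_t$ and $F_t=0$. It therefore solves the same initial value problem as $v$, and so $v(t)=\psi_t(x)$ on $[0,1]$. The integral in \eqref{eqn:constraint} is then zero, which means that $x\in S$. We have found
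\[
x\in S,\qquad\varphi^\eta(\psi_1(x))=x,\qquad\eta\geq\frac{\pi j}{3a^3}.
\]
As $j$ can be arbitrarily large, Theorem \ref{thm:shift} is proved.

Every such $x$ is a leaf-wise intersection point. If there are only finitely many of these, then one of them occurs with two time shifts $\eta\neq\eta'$. In that case $\varphi^{-\eta}(x)=\psi_1(x)=\varphi^{-\eta'}(x)$, so the leaf $L_S(x)$ is closed. Theorem \ref{thm:AF} follows.\qed

\end{document}
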